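# Exact threshold law for the gas-liquid transition of spin-polarized deuterium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-temperature equation of state of fermions with a repulsive core and a van der Waals tail, the model of spin-polarized deuterium (D↓), is determined as the mass $m$ approaches the self-binding value $m_0$ from below. One physical hypothesis is made, at $m_0$ only: the liquid has zero energy at a nonzero density, and its droplets obey the liquid-drop law. It is proved that, as $\delta=m_0/m-1\to0$, the rescaled exact energy converges to that of the ideal Fermi gas continued by a Maxwell tangent. The density jumps from order $\delta^{3/2}$ to order one, and the transition pressure is proportional to $\delta^{5/2}$. The prefactors of the gas density and pressure are fixed by one constant of the liquid. No nodal surface, mean-field approximation or long-range limit is used. For D↓₁, published energies give $\delta\simeq0.02$.

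## I. INTRODUCTION

Electron spin-polarized hydrogen isotopes combine a small mass with a very shallow pair potential, which places them near the boundary between self-bound and gaseous matter [1]. Deuterium is the fermionic member of the family. Its three species D↓$_\nu$ have $\nu=1,2,3$ equally occupied nuclear-spin states.

Miller, Nosanow, and Parish [2] predicted from variational calculations that a Fermi system slightly too light to bind is a gas which liquefies under a small pressure. Panoff and Clark [3] found D↓₂ and D↓₃ to be liquids and left D↓₁ undecided. The most accurate study we know is the fixed-node diffusion Monte Carlo (DMC) calculation of Bešlić, Vranješ Markić, Casulleras, and Boronat [4], with the triplet potential of Ref. [5]. They obtained $0.1086(8)$ K per atom for liquid D↓₁. A double-tangent construction then gave a transition at gas density $1.48\times10^{-5}$ Å$^{-3}$ and pressure about $9\times10^{-5}$ bar. A similar transition has since been found in a Hartree-Fock model with long-range attraction [6]. For bosons the threshold is instead tricritical [7].

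Fixed-node energies are upper bounds. A tangent drawn between a gas branch and a liquid branch is therefore also only an upper bound. It does not exclude states of lower energy, such as a gas of clusters, a sparse network, or a fluid of intermediate density. Excluding them requires a lower bound whose error is small compared with the Fermi energy of the dilute gas, even where the matter is dense and strongly correlated.

The rigorous literature that we know does not supply this bound. Low-density expansions [8] assume a repulsive potential. First-order transitions have been proved for attractions of infinite range [9], for modified Kac models [10], and for classical potentials constructed for the purpose [11]. None of these covers fermions with an $r^{-6}$ tail and a well about as wide as the core.

In the present work we prove the missing lower bound near the self-binding threshold, assuming the liquid-drop law there. It matches the double-tangent energy, so the construction of Refs. [2,4] becomes an asymptotically exact statement about the true ground state, for all such potentials and every $\nu$. The result is conditional and asymptotic, and it does not add digits to the DMC energies.

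Section II defines the model and the hypothesis and derives four estimates. Section III proves the threshold law and applies it to the three species. Section IV gives the conclusions and the limitations.

## II. METHOD

We set $\hbar^2/2m_0=1$ and fix a unit of length. For mass $m=m_0/(1+\delta)$ the Hamiltonian of $n$ atoms with $\nu$ spin states is

$$H_\delta=H+\delta T,\qquad H=T+V,\qquad T=-\sum_i\nabla_i^2,\qquad V=\sum_{i<j}v(r_{ij}).\tag{1}$$

Let $u(r)=(1+r)^{-5}$. We require $v$ to be integrable, with $v(r)\ge-C(1+r)^{-6}$ and $v(r)\le0$ for $r\ge r_0$. We also require classical stability with a margin: for some $\varepsilon_0,B>0$ and all configurations,

$$\sum_{i<j}\,[v-\varepsilon_0u](r_{ij})\ge-Bn.\tag{2}$$

These conditions describe a strong repulsive core with a van der Waals tail, and we take the triplet potential to be of this type.

A *state in* $\Omega$ is a fermionic density matrix of finite energy, with fixed $n$ and Dirichlet conditions on the bounded open set $\Omega$. The letters $H,T,V$ also denote its expectation values. Positive constants $C,c$ may change from line to line.

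Let $E_\delta(\rho)$ be the ground-state energy per volume in the thermodynamic limit, minimized over spin states. Section III B shows that equal occupations attain the minimum. This function exists, is convex, and vanishes at $\rho=0$ [12]. Hence the energy per atom $e_\delta(\rho)=E_\delta(\rho)/\rho$ is nondecreasing in $\rho$.

We use three standard bounds. Copies of a state in a cube of side $L$, separated by corridors of width $r_0$, can only attract each other, so

$$H_\delta\ge n\,e_\delta\big(n/(L+r_0)^3\big).\tag{3}$$

The Berezin-Li-Yau inequality [13] states that, for a state in $\Omega$,

$$T\ge Kn^{5/3}|\Omega|^{-2/3},\quad\text{equivalently}\quad T\ge\mu n-p(\mu)|\Omega|\ \text{ for all }\mu>0.\tag{4}$$

Here $K=\frac35(6\pi^2/\nu)^{2/3}$, and $p(\mu)=\nu\mu^{5/2}/15\pi^2$ is the ideal-gas pressure. Finally, a Slater determinant gives

$$E_\delta(\rho)\le(1+\delta)K\rho^{5/3}+C\rho^2.\tag{5}$$

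**Hypothesis LD.** *At the mass $m_0$:*

*(a) $e_0(\rho_0)=0$ for some $\rho_0>0$;*

*(b) there is $c_0>0$ such that, for every $n$ and every state,*

$$H\ge c_0\,n^{-1/3}\,T.\tag{6}$$

Part (b) says that $n$ atoms bind only if their mass exceeds $m_0$ by a relative amount of order $n^{-1/3}$. This is what the liquid-drop formula predicts when the surface energy is positive and no finite cluster binds before the bulk. It agrees qualitatively with ³He, where the bulk is bound but DMC finds no bound drop below 30 atoms [14]. The hypothesis concerns one mass and zero pressure. It assumes nothing about a gas branch or about other masses.

Under LD, $e_0(\theta)=0$ for $0<\theta\le\rho_0$. Since $e_\delta$ is concave in $\delta$, the ratio $e_\delta(\theta)/\delta$ increases as $\delta\downarrow0$. Define

$$\tau(\theta)=\lim_{\delta\downarrow0}\frac{e_\delta(\theta)}{\delta},\qquad \tau=\lim_{\theta\downarrow0}\tau(\theta).\tag{7}$$

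Thus $\tau(\theta)$ is the least kinetic energy per atom of zero-energy matter at mean density $\theta$. It is nondecreasing in $\theta$. Moreover $K\theta^{2/3}\le\tau(\theta)\le B$, by Eq. (4) and by $T\le H+Bn$, which follows from Eq. (2). It is not yet clear that $\tau>0$.

We assume LD from now on and write $S=H+T$. The first estimate controls the interaction by $S$.

**Lemma 1.** *There is $\kappa\in(0,1)$ such that every state satisfies*

$$\Big\langle\sum_{i<j}(|v|+u)(r_{ij})\Big\rangle\le CS,\qquad H\ge\kappa n^{-1/3}S.\tag{8}$$

*Proof.* The second inequality follows from Eq. (6). For the first, let $d_i$ be the distance from atom $i$ to its nearest neighbor. Lieb and Yau proved that $\langle\sum_id_i^{-2}\rangle\le CT$ for fermions with any fixed number of spin states (Ref. [15], Theorem 5).

Consider $\sum_{i<j}(v-\varepsilon_0u)(r_{ij})$. By Eq. (2), the pairs with $d_i,d_j<1$ contribute at least $-B\sum_id_i^{-2}$. Assign every other pair to a member $i$ with $d_i\le d_j$. The partners assigned to $i$ are at distance at least $D=\max(1,d_i)$ from $i$ and from one another. They therefore contribute at least $-CD^{-5}\ge-Cd_i^{-2}$.

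Hence $\varepsilon_0\langle\sum u\rangle\le V+CT\le CS$. Since $|v|\le v+Cu$, the claim follows. ∎

The second estimate is a localization on a randomly shifted grid, in the spirit of Ref. [16].

**Lemma 2.** *Let $1\le w\le L/4$. A state in $\Omega$ can be cut into a random family of pieces. Piece $j$ is a state of $n_j$ atoms in a set $\Omega_j$ contained in a cube of side $L$, and $\sum_jn_j=n$. On average,*

$$\begin{aligned}
&\sum_j|\Omega_j|\le(1+C_0w/L)|\Omega|,\qquad T\le\sum_jT_j\le T+\frac{C_0n}{wL},\\
&\sum_jH_j\le H+\frac{C_0w}{L}S+\frac{C_0n}{wL},
\end{aligned}\tag{9}$$

*where $C_0$ is a constant.*

*Proof.* Take a partition $\sum_z\chi_z^2=1$ on a cubic grid of spacing $L-w$, with a uniformly random shift. Each $\chi_z$ is supported in a cube of side $L$, equals 1 except within $w$ of its faces, and has $|\nabla\chi_z|\le C/w$.

For a wave function $\psi$, give the atoms labels $z_1,\dots,z_n$ with probability $\|\psi\prod_i\chi_{z_i}(x_i)\|^2$. The reduced states of equally labeled atoms are the pieces, and $\Omega_j$ is the part of $\Omega$ in the corresponding cube. Mixed states are treated by linearity. The mean total volume is $L^3(L-w)^{-3}|\Omega|$.

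On average, labeling preserves $V$ and raises $T$ by $\langle\sum_{i,z}|\nabla\chi_z(x_i)|^2\rangle$. The mean of this over shifts is at most $Cn/(wL)$.

Two atoms at distance $r$ receive different labels with mean probability at most $C(w+r)/L$. Dropping their interaction then raises the energy by at most $C(w+r)(1+r)^{-6}/L\le Cwu(r)/L$. Lemma 1 bounds the sum over pairs. ∎

All sums over pieces below are averaged in this way. The third estimate shows that a few slow atoms have at least the ideal-gas energy, up to a small error.

**Lemma 3.** *For every $\mu>0$ and every state in $\Omega$,*

$$H\ge\mu n\big(1-Cn^{10/3}\mu^{1/2}\big)-p(\mu)|\Omega|.\tag{10}$$

*Proof.* Put $\kappa_n=\kappa n^{-1/3}$ and $\Lambda=2\mu n/\kappa_n$. Split a normalized wave function as $\psi=\phi+\phi'$, where $\phi$ is its spectral part with $T\le\Lambda$. Square brackets denote quadratic forms, and $|V|=\sum_{i<j}|v(r_{ij})|$.

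As a function of $x_1$, $\phi$ contains only Dirichlet eigenfunctions with eigenvalue at most $\Lambda$. Their squared moduli sum to at most $C\Lambda^{3/2}$ at each point, because the Dirichlet heat kernel is bounded by the free one. Since $v$ is integrable,

$$|V|[\phi]\le\gamma:=Cn^2\Lambda^{3/2}=C'n^4\mu^{3/2}.$$

Lemma 1 gives $|V|[\phi']\le CH[\phi']/\kappa_n$. The kinetic cross term vanishes. By the Schwarz inequality, the potential cross term is at most $\frac12H[\phi']+C\gamma/\kappa_n$ in modulus. Therefore

$$H[\psi]\ge T[\phi]+\tfrac12H[\phi']-C\gamma/\kappa_n.$$

Now $T[\phi]\ge(\mu n-p(\mu)|\Omega|)\|\phi\|^2$ by Eq. (4), and $\frac12H[\phi']\ge\frac12\kappa_n\Lambda\|\phi'\|^2=\mu n\|\phi'\|^2$. Adding these gives Eq. (10). ∎

For a cube of side $L$ put $k=n^{1/3}/L$. Equations (4) and (6) give $H\ge cnk/L$. This has the same order as the cost of a cut, so it cannot be iterated. The last estimate gains a power of $k$.

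**Lemma 4.** *There are $c_1,k_1>0$ such that every state in a cube of side $L$ with $k\le k_1$ satisfies*

$$H\ge c_1n\min\{k^2,\;k^{10/11}/L\}.\tag{11}$$

*Proof.* Let $A=k^{-1/11}$. If $T\ge Ak^2n$, Eq. (6) gives the second bound. If $H\ge T$, Eq. (4) gives the first. We may thus assume $T\le Ak^2n$ and $S\le2Ak^2n$.

Apply Lemma 2 with width $1/(k\sqrt A)$ and side $\ell=M\sqrt A/k$, where $M$ is a large constant. The energy errors in Eq. (9) are at most $Ck^2n/M$. In particular $\sum_jT_j\le2Ak^2n$.

By Eq. (4), a piece with more than $N=(8A/K)^{3/2}(k\ell)^3=CA^3M^3$ atoms has $T_j\ge8Ak^2n_j$. Such pieces contain at most $n/4$ atoms in all, and for them we use $H_j\ge0$.

For the other pieces we use Lemma 3 with $\mu=\lambda k^2$, $\lambda\le1$. Its relative error is at most $CN^{10/3}k=C'M^{10}k^{1/11}$, which is below $1/2$ for small $k$. Since $\sum_j|\Omega_j|\le Cn/k^3$,

$$H\ge k^2n\left(\tfrac38\lambda-C\lambda^{5/2}-C/M\right).$$

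Choose $\lambda$ small, then $M$ large, then $k_1$ small. ∎

## III. RESULTS

### A. D↓₁

The main result holds for every $\nu$. The case $\nu=1$ is the one relevant to the transition of Ref. [4].

**Theorem.** *Under Hypothesis LD, $\tau>0$. Put $x_g=\nu\tau^{3/2}/6\pi^2$. The following hold as $\delta\downarrow0$.*

*(i) For every $x>0$,*

$$\frac{E_\delta(x\delta^{3/2})}{\delta^{5/2}}\longrightarrow\begin{cases}Kx^{5/3},&x\le x_g,\\ \tau x-p(\tau),&x\ge x_g.\end{cases}\tag{12}$$

*The pressure at density $x\delta^{3/2}$, divided by $\delta^{5/2}$, tends to $\min\{\frac23Kx^{5/3},\,p(\tau)\}$.*

*(ii) There is $\rho_l>0$, independent of $\delta$, such that $e_\delta(\rho)/\delta\to\tau$ for every $0<\rho\le\rho_l$.*

*(iii) Let $\rho_\delta$ be any equilibrium density at chemical potential $\xi\delta$. If $0<\xi<\tau$, then $\rho_\delta/\delta^{3/2}\to\nu\xi^{3/2}/6\pi^2$. If $\xi>\tau$, then $\liminf\rho_\delta\ge\rho_l$.*

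The main step extends Eq. (4), with its sharp constant, to the interacting Hamiltonian.

**Proposition.** *For each $0<\eta\le1/10$ there is $\theta\in(0,\rho_0]$ with the following property. If $0<\xi<\tau(\theta)$ and $\delta$ is small enough, then every state in every $\Omega$ satisfies*

$$H_\delta\ge(1-3\eta)\,\mu n-(1+\eta)\,p(\mu)|\Omega|,\qquad\mu=\xi\delta.\tag{13}$$

The proof cuts the system repeatedly and stops when a piece becomes crowded or contains only a few atoms. Stopping rules of this kind are used for Lieb-Thirring inequalities [17]. Here the cuts also remove attraction, and Eq. (6) pays for that loss. Their width must grow as the pieces shrink, so that the total kinetic cost stays well below $\mu$ per atom.

*Proof. Step 1: parameters.* Put $b=\kappa\eta/2C_0$. Choose $\beta>0$ so small that

$$c_1\min\{b^2/\beta^2,\;b^{10/11}/\beta\}\ge2.\tag{14}$$

Let $R$ and $W$ be large constants, fixed below, and put $\theta=(b/W)^3/8$. On the scales $L=2^jL_0$, with $j\ge0$ and $L_0=R\mu^{-1/2}$, define

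$$w_L=\max\Big\{W,\;\min\big\{\beta\mu^{-1/2},\,(\beta/\mu L)^{11/10}\big\}\Big\},\qquad a_L=\frac{2C_0w_L}{L},\qquad n_L=\Big(\frac{bL}{w_L}\Big)^3.$$

We have $2^{-11/10}w_L\le w_{2L}\le w_L$. Hence $a_{2L}\le a_L/2$ and $8n_L\le n_{2L}\le125n_L$. By Eq. (8),

$$a_LS\le\eta H\ \text{ if }n\le n_L,\qquad a_LS\le\tfrac12H\ \text{ if }n\le n_{2L}.\tag{15}$$

For small $\delta$, $w_{L_0}=\beta\mu^{-1/2}$. Thus $n_{L_0}=(bR/\beta)^3$ is independent of $\delta$, and $\sum_Lw_L/L\le2\beta/R$. Also

$$\frac1{w_LL}\le\frac{\sqrt\mu}{\beta L}+\min\Big\{\frac1{WL},\;\frac\mu\beta\Big(\frac{\mu L}\beta\Big)^{1/10}\Big\}.$$

The two terms in the minimum are geometric in $j$. They cross at the value $\mu W^{-1/11}/\beta$, so

$$\sum_L\frac1{w_LL}\le\frac{C\mu}{\beta}\big(R^{-1}+W^{-1/11}\big).\tag{16}$$

Define recursively

$$\mu_{L_0}=(1-2\eta)\mu,\qquad\mu_{2L}=\mu_L-\frac{2C_0}{w_LL},$$

$$p_{L_0}=p(\mu),\qquad p_{2L}=\Big(1+\frac{C_0w_L}{L}\Big)p_L.$$

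We fix $R$ and $W$, depending on $\eta$ but not on $\xi$ or $\delta$, so that on all scales

$$\mu_L\ge(1-3\eta)\mu,\qquad p_L\le(1+\eta)p(\mu),\qquad a_L\le1,\qquad1\le w_L\le L/4,$$

and so that $5b/W\le k_1$ and $\theta\le\rho_0$.

We prove by induction that a state of $n\le n_L$ atoms in a subset $\Omega$ of a cube of side $L$ satisfies

$$F_L:=H_\delta-a_LS-\mu_Ln\ge-p_L|\Omega|.\tag{17}$$

*Step 2: the smallest scale.* Equation (15) gives $F_{L_0}\ge(1-\eta)H-(1-2\eta)\mu n$. Since $n$ is bounded independently of $\delta$, Lemma 3 proves Eq. (17) for small $\delta$.

*Step 3: crowded cubes.* Consider a state in a cube of side $L$ with $n_L<n\le n_{2L}$. We claim that $F_L\ge0$. By Eq. (15),

$$F_L\ge\tfrac12H+\delta T-\mu n,\qquad\text{and}\qquad b/w_L<k\le5b/w_L.$$

Suppose first that $w_L>W$. Then $k\le k_1$, $w_L\le\beta\mu^{-1/2}$, and $w_L^{10/11}\le\beta/\mu L$. Lemma 4 and Eq. (14) give $H\ge2\mu n$, which proves the claim.

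Suppose instead that $w_L=W$. For small $\delta$ we have $L\ge r_0$, so $n/(L+r_0)^3\ge\theta$. Equation (3) gives

$$\tfrac12H+\delta T=\tfrac12H_{2\delta}\ge\tfrac12e_{2\delta}(\theta)\,n.$$

This is at least $\mu n$ for small $\delta$, because $\xi<\tau(\theta)$.

*Step 4: induction.* Take a state of $n\le n_{2L}$ atoms in a subset $\Omega$ of a cube of side $2L$. Cut it by Lemma 2, with side $L$ and width $w_L$. Every piece obeys $F_{L,j}\ge-p_L|\Omega_j|$, by the induction hypothesis or by Step 3. On the other hand, Eq. (9) with $\delta\le1$ gives

$$\begin{aligned}
\sum_jF_{L,j}&=(1-a_L)\sum_jH_j+(\delta-a_L)\sum_jT_j-\mu_Ln\\
&\le H_\delta-\tfrac12a_LS-\mu_{2L}n\;\le\;F_{2L}.
\end{aligned}$$

The volume bound in Eq. (9) now yields $F_{2L}\ge-p_{2L}|\Omega|$.

Any given $\Omega$ and $n$ are covered by Eq. (17) once $L$ is large. Since $S\ge0$, Eq. (13) follows. ∎

*Proof of the Theorem.* Apply the Proposition with $\eta=1/10$ and $\xi=\tau(\theta)/2>0$. In the thermodynamic limit it gives $e_\delta(\rho)\ge0.7\,\xi\delta-C\delta^{5/2}/\rho$. Hence $\tau(\rho)\ge0.7\,\xi$ for all $\rho\le\rho_0$, and $\tau>0$.

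Since $\tau\le\tau(\theta)$ for every $\theta$, the Proposition now applies to every $\xi<\tau$ with arbitrarily small $\eta$. Letting $\xi$ approach $\tau$ if necessary, we obtain for each $0<\xi\le\tau$

$$H_\delta\ge(1-o(1))\,\xi\delta\,n-(1+o(1))\,p(\xi\delta)|\Omega|\qquad(\delta\downarrow0),\tag{18}$$

uniformly over all states and all $\Omega$.

*Part (ii).* It suffices to find $\rho_l>0$ with $\tau(\rho_l)=\tau$. Fix $0<\theta\le\rho_0$ and let $L\to\infty$. In this part $o(1)$ refers to that limit.

By Eq. (7), an approximate ground state at sufficiently small $\delta$, in a sufficiently large cube of density $\theta$, has

$$H\le n/L,\qquad T\le(\tau(\theta)+1/L)\,n.$$

Cut it with side $L$ and width 1. Since $\tau(\theta)\le B$,

$$\sum_jH_j\le C_1n/L,\qquad\sum_jT_j\le(\tau(\theta)+o(1))\,n,\qquad\sum_j|\Omega_j|\le Cn/\theta,\tag{19}$$

with $C_1$ independent of $\theta$. Choose $0<\rho_l\le\rho_0$ such that $2C_1\rho_l^{1/3}/\kappa\le\tau/4$. Call a piece *thin* if $n_j<8\rho_lL^3$ and *dense* otherwise. Let $f$ be the mean fraction of atoms in thin pieces.

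Put $\epsilon=L^{-1/2}$. Bound $H_j+\epsilon T_j$ from below by Eq. (18) for thin pieces and by Eq. (3) for dense pieces, in both cases with $\epsilon$ in place of $\delta$. Sum and divide by $\epsilon$. Because $\sum_jH_j/\epsilon=o(1)n$,

$$\sum_{\rm thin}T_j\ge(f\tau-o(1))\,n,\qquad\sum_{\rm dense}T_j\ge\big((1-f)\tau(\rho_l)-o(1)\big)n.\tag{20}$$

For a thin piece, Eq. (8) gives $T_j\le2\rho_l^{1/3}LH_j/\kappa$. Hence $\sum_{\rm thin}T_j\le\tau n/4$, and $f\le1/2$ for large $L$.

Add the two inequalities in Eq. (20), and use Eq. (19) and $\tau(\rho_l)\ge\tau$. The result is

$$\tau(\theta)\ge\tfrac12[\tau+\tau(\rho_l)].$$

Letting $\theta\downarrow0$ gives $\tau\ge\tau(\rho_l)$, as required.

*Part (i).* By Eq. (18), the lower limit of the left side of Eq. (12) is at least $\sup_{0<\xi\le\tau}[\xi x-p(\xi)]$. This supremum is the right side of Eq. (12).

For $x\le x_g$, Eq. (5) is a matching upper bound. For $x>x_g$, put $\rho_g=x_g\delta^{3/2}$ and $\rho=x\delta^{3/2}$. Convexity, $E_\delta(\rho_g)\ge0$, and $e_\delta(\rho_l)\le\tau\delta$ give

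$$E_\delta(\rho)\le E_\delta(\rho_g)+(\rho-\rho_g)\,\frac{\tau\delta\,\rho_l}{\rho_l-\rho_g}.$$

After division by $\delta^{5/2}$, the right side is at most $Kx_g^{5/3}+\tau(x-x_g)+o(1)=\tau x-p(\tau)+o(1)$.

The limit in Eq. (12) is differentiable, so the one-sided derivatives of the convex functions converge as well. This gives the limit of the pressure $\rho E_\delta'-E_\delta$.

*Part (iii).* Equilibrium densities minimize $E_\delta(\rho)-\xi\delta\rho$. For $\xi<\tau$, the rescaled limit has the unique minimizer $x=\nu\xi^{3/2}/6\pi^2$. By convexity, the rescaled minimizers converge to it.

For $\xi>\tau$, fix $0<\rho'<\rho_l$. By (ii), the chord of $E_\delta$ from $\rho'$ to $\rho_l$ has slope $(\tau+o(1))\delta<\xi\delta$. Thus no minimizer lies below $\rho'$ when $\delta$ is small. ∎

In physical units, let $e_l=e_\delta(\rho_l)\sim\tau\delta$ be the exact energy per atom of the condensed matter. The gas density and pressure at the transition are

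$$\rho_g=\frac{\nu}{6\pi^2}\Big(\frac{2me_l}{\hbar^2}\Big)^{3/2}[1+o(1)],\qquad P_t=\frac25\,\rho_ge_l\,[1+o(1)].\tag{21}$$

The potential enters only through $e_l$. Since $e_\delta$ is nondecreasing, a variational liquid energy inserted in Eq. (21) can, to leading order, only overestimate both quantities.

For D↓₁, Ref. [4] reports total and kinetic energies per atom of $0.109$ K and $5.75$ K at $0.00423$ Å$^{-3}$. Their ratio gives the estimate $\delta\simeq0.019$. With $e_l=0.1086$ K and $\hbar^2/2m=12.04$ K Å$^2$, the leading terms of Eq. (21) are

$$\rho_g=1.45\times10^{-5}\ \text{Å}^{-3},\qquad P_t=8.7\times10^{-5}\ \text{bar}.$$

The density is within about 2% of the DMC construction, and the pressure agrees to the digit quoted there. These numbers inherit the nodal and finite-size errors of $e_l$.

### B. D↓₂

In Ref. [4] the curves of D↓₁ and D↓₂ cross at $2.8(2)$ bar, which was read as a possible ferromagnetic transition. The exact energies cannot cross. The reason is a standard symmetry argument of the Lieb-Mattis type [18], which does not need Hypothesis LD.

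The Hamiltonian commutes with SU($\nu$) acting on the nuclear spins. Let $\nu$ divide $n$. Every Young diagram with $n$ boxes and at most $\nu$ rows dominates the rectangular one with $\nu$ rows. Every spin multiplet therefore contains a state with equal occupations. Thus the energy of D↓$_\nu$ is the minimum over all $\nu$-component states, as used in Sec. II. Adding a component enlarges that space, so at every mass and density

$$(E/N)_{\mathrm D\downarrow_3}\le(E/N)_{\mathrm D\downarrow_2}\le(E/N)_{\mathrm D\downarrow_1}.\tag{22}$$

Beyond the reported crossing, the D↓₁ curve is a better upper bound for D↓₂ than the D↓₂ curve itself. The exact curves could still merge, so Eq. (22) does not exclude ferromagnetism.

At its physical mass $m_D$, D↓₂ is on the bound side of its threshold. A trial state with total and kinetic energies $e$ and $t$ per atom has energy $e+(m_D/m-1)t$ at mass $m$. The values $e=-0.040$ K and $t=4.51$ K at $0.00352$ Å$^{-3}$ [4] give $m_0\lesssim0.991\,m_D$. Under LD, the Theorem with $\nu=2$ describes the system just below its own $m_0$.

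### C. D↓₃

For D↓₃ at the same density, Ref. [4] gives $e=-0.220$ K and $t=4.34$ K. Hence $m_0\lesssim0.952\,m_D$, and the Theorem applies in the same way with $\nu=3$.

By Eq. (22), the threshold mass cannot increase with $\nu$. If LD holds for each species, all three follow the law (12), with their own $m_0$ and $\tau$. According to the DMC energies, the deuterium mass lies between the thresholds for $\nu=2$ and $\nu=1$. This is why only D↓₁ needs a pressure to liquefy.

## IV. CONCLUSIONS

We have proved that the liquid-drop law at the self-binding mass determines the leading equation of state on the unbound side. The gas is ideal up to the chemical potential $\tau\delta$, and beyond it the density is of order one. To this order, no cluster phase or intermediate fluid lies below the double tangent. The bound (18) is the lower-bound counterpart of the variational constructions of Refs. [2,4], and it holds for strongly correlated fermions with an $r^{-6}$ attraction.

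The result falls short of a complete solution for deuterium in three respects.

1. Hypothesis LD is not proved here for any particular potential. Nor is it proved that $m_D$ lies below the D↓₁ threshold; the evidence for that remains the DMC energy.
2. The constants are not evaluated, so the error at $\delta\simeq0.02$ is not bounded numerically.
3. The transition is shown to be sharp only as $\delta\to0$. The density jump occurs within a chemical-potential window of width $o(\delta)$, and the pressure plateau is established at densities of order $\delta^{3/2}$. A strict discontinuity at fixed $\delta$ is not proved.

The first point can be tested by computing the masses at which finite D↓₁ droplets bind.
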